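\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathdots}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\Fl}{{\mathbb F}\ell}
\newcommand{\Xo}{\mathring X}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\ndot}{n_\bullet}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Homotopy groups of open Richardson varieties]{On the homotopy groups of\\ open Richardson varieties}
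\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first and second homotopy groups of every open Richardson variety in a flag manifold $G/B$. The fundamental group is free abelian, and this remains true in partial and in Kac--Moody flag varieties. This solves a problem and proves a conjecture of Li, Sottile, and Zhang, and it verifies a prediction of Hori in all Lie types. For Rietsch's mirror of any partial flag manifold of type $A$, we find the exact degree up to which the higher homotopy groups obey Bott periodicity, and we describe how periodicity fails there.
\end{abstract}

\maketitle

\section{Introduction}

The topology of hypersurface complements has been studied since the work of Zariski~\cite{Zar}. Flag manifolds provide a family of examples that matters in mirror symmetry. Let $G$ be a simply-connected complex simple group with opposite Borel subgroups $B,B^-$ and Weyl group $W$. For $v\leq w$ in $W$, the Schubert cells $\Xo_v=B^-vB/B$ and $\Xo^w=BwB/B$ meet in the open Richardson variety
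\[
  \Xo_v^w\ :=\ \Xo_v\cap\Xo^w\,.
\]
For a proper parabolic subgroup $P\supseteq B$, write $w_0$ and $w_P$ for the longest elements of $W$ and $W_P$. Rietsch's mirror~\cite{Riet} of the Langlands dual flag manifold $G^\vee/P^\vee$ is a function on $\Xo_{w_P}^{w_0}\cong\Xo_\id^{w_0w_P}$. By a prediction of Hori~\cite[Assertion~1.2]{LSZ}, the fundamental group of this variety should be $\ZZ^{\operatorname{rank}G}$.

Li, Sottile, and Zhang proved this for $G=SL(n,\CC)$ \cite[Theorem~1.3]{LSZ}. They conjectured that $\pi_1(\Xo_\id^w)=\ZZ^{|\Gamma(w)|}$ in every type, where $\Gamma(w)$ is the set of simple roots $\alpha$ with $s_\alpha\leq w$ \cite[Conjecture~3.4]{LSZ}. They also asked for $\pi_1(\Xo_v^w)$ in general \cite[Problem~1.1]{LSZ}. We begin by answering this question. Write the Kazhdan--Lusztig $R$-polynomial as
\[
  R_{v,w}(q)\ =\ q^{\ell(w)-\ell(v)}-d_{v,w}\,q^{\ell(w)-\ell(v)-1}+\dotsb\,.
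\]

\begin{thm}\label{T:pi1}
For all $v\leq w$ we have $\pi_1(\Xo_v^w)\cong\ZZ^{d_{v,w}}$. In particular, $\pi_1(\Xo_\id^w)\cong\ZZ^{|\Gamma(w)|}$ and $\pi_1(\Xo_{w_P}^{w_0})\cong\ZZ^{\operatorname{rank}G}$.

The first formula also holds for intersections of opposite Schubert cells in any partial flag variety of a symmetrizable Kac--Moody group, with the parabolic $R$-polynomial in place of $R_{v,w}$.
\end{thm}

Barkley, Gaetz, and Lam~\cite{BGL} showed that $d_{v,w}$ is the first Betti number of $\Xo_v^w\subset G/B$ and that it depends only on the poset $[v,w]$. Thus the fundamental group depends only on this poset.

The second homotopy group also has a closed formula. The coordinate ring of $\Xo_v^w\subset G/B$ is a cluster algebra~\cite{CGGLSS,GLS}. Let $(b_{ij})$ be the $m\times m$ mutable part of one of its exchange matrices, and set $g_j:=\gcd(b_{1j},\dotsc,b_{mj})$. Let $Q$ be the abelian group with a generator $\gamma_j$ for each $j$ such that $g_j\neq0$, and with the relations
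\[
  \frac{b_{ij}}{g_j}\,\gamma_j+\frac{b_{ji}}{g_i}\,\gamma_i\ =\ 0\,.
\]

\begin{thm}\label{T:pi2}
We have $\pi_2(\Xo_v^w)\cong Q\oplus\bigoplus_{j=1}^m\ZZ^{g_j-1}$, where a summand with $g_j=0$ stands for a free abelian group of countably infinite rank. Moreover, $\Xo_v^w$ is aspherical if and only if $\pi_2(\Xo_v^w)=0$, if and only if it is an algebraic torus.
\end{thm}

For the higher groups, let $\phi$ be the inclusion of $\Xo_v^w$, as constant paths, into the space of paths in $G/B$ from $\Xo^w$ to $\Xo_v$. Since both cells are contractible, this path space is homotopy equivalent to the loop space $\Omega(G/B)$. The map $\phi$ induces
\begin{equation}\label{E:phi}
 \phi_i\colon\ \pi_i(\Xo_v^w)\cong\pi_{i+1}(\Xo^w,\Xo_v^w)\ \longrightarrow\ \pi_{i+1}(G/B,\Xo_v)\cong\pi_{i+1}(G/B)\,.
\end{equation}
It is \emph{$c$-connected} if $\phi_i$ is bijective for $i<c$ and surjective for $i=c$. For $SL(n,\CC)$ we have $\pi_2(G/B)=\ZZ^{n-1}$, so the theorem of~\cite{LSZ} is the case $i=1$ of our next result. Here $\Fl(\ndot)$ is the manifold of flags of type $\ndot\colon 0<n_1<\dotsb<n_r<n$.

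\begin{thm}\label{T:typeA}
Let $SL(n,\CC)/P=\Fl(\ndot)$ and $X:=\Xo_\id^{w_0w_P}\cong\Xo_{w_P}^{w_0}$. Set $k:=\max_j\min\{n_j,n{-}n_j\}$ and
\[
 c\ :=\ \left\{\begin{array}{lll}
   2k   &{\rm (a)}&\mbox{if $k$ and $n-k$ are distinct and both lie in $\ndot$,}\\
   2k-2 &{\rm (b)}&\mbox{if $\Fl(\ndot)$ is the Grassmannian $G(k,2k)$ with $k\geq2$,}\\
   2k-1 &{\rm (c)}&\mbox{otherwise.}
 \end{array}\right.
\]
\begin{enumerate}
\item The map $\phi$ is $c$-connected and is not $(c{+}1)$-connected. For $2\leq i<c$, the group $\pi_i(X)$ is $\ZZ$ when $i$ is even and $0$ when $i$ is odd.
\item In cases {\rm(a)} and {\rm(b)}, the group $\pi_c(X)$ is not finitely generated. In case {\rm(c)}, it surjects onto $\ZZ/k!$.
\item In cases {\rm(b)} and {\rm(c)}, we have $\pi_i(X)\cong\pi_{i+1}(SU(k))$ for $2\leq i\leq n-3$, and also for $i=n-2$ if $r>1$.
\end{enumerate}
\end{thm}

The proof uses an estimate that holds in every type and for every $v$. Let $h^\vee$ be the dual Coxeter number of $G$. Let $h^\vee_P$ be the largest dual Coxeter number of a simple factor of the Levi subgroup of $P$ that contains a long root of $G$, with $h_P^\vee:=1$ if there is no such factor. All roots are long in the simply-laced types. Write $W^P$ for the set of minimal coset representatives of $W/W_P$.

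\begin{thm}\label{T:general}
Let $P$ be a proper parabolic subgroup, $w\in W^P$, and $v\leq w$. Then $\phi$ is $c$-connected for
\[
  c\ =\ h^\vee-h^\vee_P-(\dim G/P-\dim\Xo_v^w)\,.
\]
In particular, $\pi_i(\Xo_{w_P}^{w_0})\cong\pi_{i+1}(G/B)$ for $i<h^\vee-h_P^\vee$.
\end{thm}

For instance, in type $E_8$ every $\Xo_{w_P}^{w_0}$ has $\pi_1=\ZZ^8$, $\pi_2=\ZZ$, and $\pi_3=\dotsb=\pi_{11}=0$. For $\Xo_\id^{w_0}$ the bound is exact in types $A_r$, $B_r$, $C_{2r}$, and $F_4$ (Remark~\ref{R:sharp}). We do not determine the exact connectivity for all $P$ outside type $A$.

Theorem~\ref{T:general} is modeled on the Barth--Lefschetz theorems of Sommese and Goldstein for compact submanifolds of $G/P$~\cite{Gol,Som}, which Kim and Wolfson approached through path spaces~\cite{KW}. As Schubert cells are not compact, we use perverse sheaves. The key step bounds the amplitude of an intertwining functor modulo constant sheaves. Its antecedents are Brylinski's theorem on the Radon transform~\cite{Bry} and the study of the long intertwining functor by Bezrukavnikov, Finkelberg, and Ostrik~\cite{BFO}. To reach the exact range in type $A$, we first pass to a smaller group. For Grassmannians such a reduction appears in~\cite{CGGS}, and for $G(k,n)$ with $\gcd(k,n)=1$ the Betti numbers of $X$ were computed by Galashin and Lam~\cite{GL}.

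Section~\ref{S:Rich} recalls a recursion for open Richardson varieties. We compute $\pi_1$ in Section~\ref{S:pi1} and $\pi_2$ in Section~\ref{S:pi2}. Theorem~\ref{T:general} is proved in Section~\ref{S:loop} and Theorem~\ref{T:typeA} in Section~\ref{S:typeA}. Both depend on Lemma~\ref{L:key}, whose proof occupies Section~\ref{S:key}.

\section{Open Richardson varieties}\label{S:Rich}

Let $\TT=B\cap B^-$, and let $U$ and $U^-$ be the unipotent radicals of $B$ and $B^-$. For $w\in W$, choose a lift $\dot w\in N_G(\TT)$ and set $U_w:=U\cap\dot wU^-\dot w^{-1}$. We write $R^+$ for the positive roots and $R_P$ for the roots of the Levi subgroup of $P$.

In this section $G$ may be a symmetrizable Kac--Moody group, and we work in any $G/P$. Thus $v,w\in W^P$, $\Xo^w=BwP/P\cong\CC^{\ell(w)}$, and $\Xo_v=B^-vP/P$. We refer to~\cite[Chapters~6 and~7]{Kum} for the Bruhat and Birkhoff decompositions.

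The variety $\Xo_v^w$ is nonempty exactly when $v\leq w$. The action map identifies $U_v\times\Xo_v$ with the open set $\dot vB^-P/P$, as in~\cite[Lemma~A4]{KL}. It therefore identifies $U_v\times\Xo_v^w$ with an open subset of $\Xo^w$. Hence for $v\leq w$ the variety $\Xo_v^w$ is smooth and irreducible, of dimension $\ell(w)-\ell(v)$.

The following recursion goes back to~\cite{Deo1,Deo2,KL}. We include the proof because we will need the explicit maps.

\begin{lemma}\label{L:rec}
Let $v,w\in W^P$, and let $s=s_\alpha$ be a simple reflection with $sw<w$. Exactly one of the following holds.
\begin{enumerate}
\item $sv<v$. Then $\Xo_v^w\cong\Xo_{sv}^{sw}$.
\item $sv\in vW_P$. Then $\Xo_v^w\cong\CC\times\Xo_v^{sw}$.
\item $v<sv\in W^P$. Then there is a submersion $z\colon\Xo_v^w\to\CC$ with
\[
  z^{-1}(\CC^\times)\ \cong\ \CC^\times\times\Xo_v^{sw}
  \qquad\mbox{and}\qquad
  z^{-1}(0)\ \cong\ \CC\times\Xo_{sv}^{sw}\,.
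\]
\end{enumerate}
\end{lemma}

\begin{proof}
The trichotomy is standard~\cite{Deo2}. In the copy of $SL_2$ attached to $\alpha$, set
\[
 x(t):=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
 y(t):=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
 \dot s:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and $b(z):=x(z)\dot s=\dot s\,y(-z)$. The map $(z,p)\mapsto b(z)p$ is an isomorphism $\CC\times\Xo^{sw}\to\Xo^w$. Likewise, if $u<su$ both lie in $W^P$, then for either sign $(t,q)\mapsto y(t)\dot s^{\pm1}q$ is an isomorphism $\CC\times\Xo_{su}\to\Xo_u$.

In case (1), $b(z)p\in\Xo_v$ means that $p\in y(z)\dot s^{-1}\Xo_v$. Hence $(z,p)\mapsto p$ is the desired isomorphism. In case (2) the cell $\Xo_v$ is $SL_2$-stable, so the condition is just $p\in\Xo_v$.

In case (3) we use the factorization
\begin{equation}\label{E:LU}
  b(z)\ =\ y(1/z)\,\alpha^\vee(z)\,x(-1/z)\qquad(z\neq0)\,.
\end{equation}
The first two factors preserve $\Xo_v$ and the third preserves $\Xo^{sw}$. So $(z,p)\mapsto(z,x(-1/z)p)$ gives the first isomorphism. When $z=0$, the condition is that $\dot sp=y(t)\dot sq$, that is, $p=x(-t)q$, for some $(t,q)\in\CC\times\Xo_{sv}$. This gives the second. Finally, $\Xo_v$ is open in the $SL_2$-stable set $\Xo_v\cup\Xo_{sv}$. So each point of $\Xo_v^w$ stays in $\Xo_v^w$ under $x(t)$ for small $t$. As $x(t)$ adds $t$ to $z$, the function $z$ is a submersion.
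\end{proof}

The polynomial $R_{v,w}$ is zero unless $v\leq w$, and then it is monic of degree $\ell(w)-\ell(v)$. In the three cases it equals, respectively~\cite{Deo2,KL},
\begin{equation}\label{E:R}
  R_{sv,sw}\,,\qquad qR_{v,sw}\,,\qquad (q-1)R_{v,sw}+qR_{sv,sw}\,.
\end{equation}

\section{The fundamental group}\label{S:pi1}

\begin{proof}[Proof of Theorem~\ref{T:pi1}]
We work in the generality of Section~\ref{S:Rich} and use induction on $\ell(w)$. For $w=\id$ the variety is a point. In cases (1) and (2) of Lemma~\ref{L:rec}, passing to the smaller variety changes neither $\pi_1$ nor $d$.

In case (3) the open set $z^{-1}(\CC^\times)$ is nonempty, so $v\leq sw$. By induction its fundamental group is $\ZZ\oplus\ZZ^{d_{v,sw}}$. If $sv\not\leq sw$, then this open set is all of $\Xo_v^w$, and $d_{v,w}=d_{v,sw}+1$ by~\eqref{E:R}.

If $sv\leq sw$, then $d_{v,w}=d_{v,sw}$ and $z^{-1}(0)$ is a smooth connected hypersurface. Thus $\pi_1(\Xo_v^w)$ is the quotient of $\ZZ\oplus\ZZ^{d_{v,sw}}$ by the class of one meridian. This class has first coordinate $1$, because $z$ is a submersion. So the quotient is $\ZZ^{d_{v,sw}}$.

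When $P=B$ and $v=\id$ we are always in case (3), and the rank increases exactly when $\alpha\notin\Gamma(sw)$. Since $\Gamma(w)=\Gamma(sw)\cup\{\alpha\}$, we obtain $d_{\id,w}=|\Gamma(w)|$. Finally, $\Gamma(w_0w_P)$ contains every simple root, by~\cite[Lemma~3.7]{LSZ}.
\end{proof}

From now on $G$ is simple and simply connected, and Richardson varieties lie in $G/B$. Case (2) of Lemma~\ref{L:rec} then does not occur. Define $\tau\colon\Xo_v^w\to\TT$ by
\[
   u\dot w\ \in\ U^-\,\tau(u\dot wB)\,\dot v\,U\qquad(u\in U)\,.
\]
Other lifts $\dot v,\dot w$ change $\tau$ by a constant factor, which we ignore. The maps in the proof of Lemma~\ref{L:rec} express $\tau$ through the corresponding function $\tau'$ on the smaller Richardson variety:
\begin{equation}\label{E:tau}
\begin{aligned}
  \tau&=s(\tau')&&\mbox{in case (1), and on $z^{-1}(0)$ in case (3),}\\
  \tau&=\alpha^\vee(z)\,\tau'&&\mbox{on $z^{-1}(\CC^\times)$ in case (3).}
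\end{aligned}
\end{equation}

\begin{cor}\label{C:coroot}
The map $\tau$ identifies $\pi_1(\Xo_\id^w)$ with the span of $\{\alpha^\vee\mid\alpha\in\Gamma(w)\}$ in the coroot lattice $\pi_1(\TT)$. In particular, $\pi_1(\Xo_\id^{w_0w_P})$ is the character lattice of the maximal torus of $G^\vee$.
\end{cor}

\begin{proof}
By~\eqref{E:tau} and induction, this span is the image of $\tau_*$. A surjection between free abelian groups of the same finite rank is bijective.
\end{proof}

The same recursion locates the first nonzero cohomology group with twisted coefficients. We will use this to bound connectivity from above. A character $\lambda\colon\pi_1(\TT)\to\CC^\times$ gives, through $\tau$, a rank one local system $\calL_\lambda$ on $\Xo_v^w$. The roots $\gamma$ with $\lambda(\gamma^\vee)=1$ form a root system, whose Weyl group we call $W_\lambda$. Set
\[
  \ell_\lambda(u)\ :=\ \#\{\gamma\in R^+\mid u^{-1}\gamma\notin R^+\mbox{ and }\lambda(\gamma^\vee)\neq1\}\,.
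\]

\begin{lemma}\label{L:twisted}
Let $v,w\in W$ and $\delta:=\ell_\lambda(w)-\ell_\lambda(v)$. Then $H^i(\Xo_v^w,\calL_\lambda)=0$ for $i<\delta$. If moreover
\begin{equation}\label{E:hyp}
  w\in W_\lambda v\qquad\mbox{and}\qquad\ell_\lambda(v)=\ell(v)\,,
\end{equation}
then $H^\delta(\Xo_v^w,\calL_\lambda)\neq0$.
\end{lemma}

\begin{proof}
Use induction on $\ell(w)$. If $w=\id$, then $\delta\leq0$. In that case~\eqref{E:hyp} says that $v^{-1}\in W_\lambda$ preserves the positive roots of $W_\lambda$, so $v=\id$.

Now let $sw<w$ with $s=s_\alpha$. Whenever $su>u$, the difference $\ell_{s\lambda}(su)-\ell_\lambda(u)$ is $1$ if $\lambda(\alpha^\vee)\neq1$, and is $0$ otherwise. In case (1), replacing $(v,w,\lambda)$ by $(sv,sw,s\lambda)$ therefore preserves $\delta$ and condition~\eqref{E:hyp}. It preserves the cohomology by~\eqref{E:tau}.

In case (3), suppose first that $\lambda(\alpha^\vee)\neq1$. By~\eqref{E:tau} and the K\"unneth formula, $\calL_\lambda$ has no cohomology on $z^{-1}(\CC^\times)$. The Gysin sequence gives
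\[
  H^i(\Xo_v^w,\calL_\lambda)\ \cong\ H^{i-2}(\Xo_{sv}^{sw},\calL_{s\lambda})\,.
\]
Passing to $(sv,sw,s\lambda)$ lowers $\delta$ by two and preserves~\eqref{E:hyp}, as required.

Suppose instead that $\lambda(\alpha^\vee)=1$. Then $s\lambda=\lambda$, and the pairs $(v,sw)$ and $(sv,sw)$ have the same $\delta$ as $(v,w)$. The Gysin sequence and the inductive vanishing give $H^i(\Xo_v^w,\calL_\lambda)\cong H^i(\Xo_v^{sw},\calL_\lambda)$ for $i\leq\delta$. As $s\in W_\lambda$, condition~\eqref{E:hyp} passes to $(v,sw)$.
\end{proof}

\section{The second homotopy group}\label{S:pi2}

Let $X=\Xo_v^w$ and $l:=\dim X$. We use the following result.

\begin{prop}[\cite{CGGLSS,GLS}]\label{P:cluster}
The ring $\CC[X]$ is a skew-symmetrizable cluster algebra of geometric type with invertible frozen variables, and it equals its upper cluster algebra. The rows of its $l\times m$ extended exchange matrices span $\ZZ^m$.
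\end{prop}

Fix a seed with variables $x_1,\dotsc,x_l$, of which the first $m$ are mutable. Its exchange relations are
\[
  x_jx_j'\ =\ P_j\ :=\ \prod_{b_{ij}>0}x_i^{b_{ij}}+\prod_{b_{ij}<0}x_i^{-b_{ij}}\qquad(1\leq j\leq m)\,.
\]
As in~\cite{GHK}, we work with $X$ up to codimension two.

\begin{proof}[Proof of Theorem~\ref{T:pi2}]
If $m=0$, then $X$ is a torus and there is nothing to prove. Assume that $m>0$. Let $X_j\subset X$ be the open set where $x_i\neq0$ for all $i\neq j$. By the Laurent phenomenon and~\cite[Lemma~4.1]{BFZ}, the ring $\CC[X_j]$ is the intersection of the Laurent rings of our seed and its $j$th mutation, and
\[
  X_j\ =\ \{x_jx_j'=P_j\}\ \subset\ \CC^2\times(\CC^\times)^{l-1}\,.
\]
Set $X':=X_1\cup\dotsb\cup X_m$. As the exchange matrix has full rank, $\bigcap_j\CC[X_j]$ is the upper cluster algebra~\cite[Corollary~1.9]{BFZ}. So every regular function on $X'$ extends to the smooth affine variety $X$. It follows that $X\smallsetminus X'$ has codimension at least two, and so $X'$ and $X$ have the same $\pi_1$ and $\pi_2$.

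The manifold $X'$ is the union of the torus $T=(\CC^\times)^l$ of the seed and the disjoint hypersurfaces $D_j:=\{x_j=0\}\cap X_j$. The linear form $\beta_j(y):=\sum_ib_{ij}y_i$ maps $\ZZ^l$ onto $\ZZ$, by Proposition~\ref{P:cluster}. Hence $D_j\cong\CC\times\{P_j=0\}$ is smooth and connected, with reduced equation $x_j=0$. The winding numbers of the other variables identify its fundamental group with
\[
  N_j\ :=\ \{y\in\ZZ^l\mid y_j=0\mbox{ and }\beta_j(y)=0\}\,.
\]
A meridian of $D_j$ is the basis vector $e_j$ of $\pi_1(T)=\ZZ^l$. Thus $\pi_1(X')=\ZZ^l/M$, where $M$ is spanned by $e_1,\dotsc,e_m$.

We use tildes for inverse images in the universal cover of $X'$. Then $\widetilde T$ is a $K(M,1)$. Since $\ker\beta_j=N_j\oplus\ZZ e_j$, the components of $\widetilde D_j$ are indexed by $\ZZ^l/(M+N_j)\cong\ZZ/g_j\ZZ$. Each has fundamental group $N_j\cap M$. By the Hurewicz theorem, the homology Gysin sequence of the universal cover reads
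\[
 \bigoplus_jH_1(\widetilde D_j)\ \longrightarrow\ \wedge^2M\ \longrightarrow\ \pi_2(X)\ \longrightarrow\ \bigoplus_jH_0(\widetilde D_j)\ \longrightarrow\ M\,.
\]
The last map sends every component of $\widetilde D_j$ to $e_j$. Its kernel is the free abelian group $\bigoplus_j\ZZ^{g_j-1}$, which therefore splits off from $\pi_2(X)$. The first map sends a loop $y\in N_j\cap M$ to the torus formed by the meridians along it, which is $\pm\, y\wedge e_j$.

It remains to identify the cokernel of the first map with $Q$. A homomorphism from this cokernel to an abelian group $A$ is an alternating $A$-valued form $\omega$ on $M$ such that $\omega(\,\cdot\,,e_j)$ vanishes on $M\cap\ker\beta_j$ for all $j$. When $g_j=0$, this says that $\omega(\,\cdot\,,e_j)=0$. Otherwise it says that there is a unique $\gamma_j\in A$ with $\omega(e_i,e_j)=(b_{ij}/g_j)\gamma_j$ for all $i$. Such a bilinear form is alternating exactly when the $\gamma_j$ satisfy the relations of $Q$. This proves the formula.

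Finally, we check that $\pi_2(X)\neq0$ when $m>0$. This is clear if some $g_j=0$. Otherwise, choose positive integers $\delta_j$ with $b_{ij}\delta_j=-b_{ji}\delta_i$. Then $\gamma_j\mapsto g_j\delta_j$ is a nonzero homomorphism $Q\to\ZZ$.
\end{proof}

\begin{example}
For $\Xo_\id^{w_0}\subset SL(3,\CC)/B$ there is a single mutable variable, so $\pi_2$ is free abelian of infinite rank. For $Sp(4,\CC)$ the mutable part is $\left(\begin{smallmatrix}0&1\\-2&0\end{smallmatrix}\right)$, so $Q=\ZZ$ and $\pi_2(\Xo_\id^{w_0})=\ZZ^2$.\hfill$\diamond$
\end{example}

\section{Comparison with the loop space of $G/B$}\label{S:loop}

Section~\ref{S:typeA} requires a slightly larger class of varieties. For a sequence $\bw=(w_1,\dotsc,w_N)$ in $W$, let $\Af(\bw)$ be the space of chains $(B=x_0,x_1,\dotsc,x_N)$ in $G/B$ in which $(x_{j-1},x_j)$ has relative position $w_j$. This is an affine space. It is parametrized by $(g_1,\dotsc,g_N)\in\prod_jU_{w_j}\dot w_j$, with $x_j=g_1\dotsb g_jB$. Set
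\[
  X_v(\bw)\ :=\ \{(x_0,\dotsc,x_N)\in\Af(\bw)\mid x_N\in\Xo_v\}\,.
\]
For $N=1$ this is an open Richardson variety. As before, $\phi$ denotes its inclusion into the homotopy fiber product $\Af(\bw)\times^h_{G/B}\Xo_v\simeq\Omega(G/B)$. The maps $\phi_i$ are given by~\eqref{E:phi}, with $\Af(\bw)$ in place of $\Xo^w$. If $\ell(uu')=\ell(u)+\ell(u')$, then replacing consecutive terms $u,u'$ of $\bw$ by $uu'$ changes none of these objects.

For $w\in W$, let $\mu(w)$ be the maximum of $0$ and the numbers
\[
   h^\vee-h_P^\vee-\dim G/P+\ell(w)\,,
\]
where $P\supseteq B$ runs over the proper parabolic subgroups with $w\in W^P$. Put $\mu(\bw):=\sum_j\mu(w_j)$. By Theorem~\ref{T:pi1}, the case $N=1$ of the next result implies Theorem~\ref{T:general}.

\begin{thm}\label{T:chains}
Suppose that $X:=X_v(\bw)$ is nonempty and connected, with abelian fundamental group. Then $\phi$ is $c$-connected for $c=\mu(\bw)-\ell(v)$.
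\end{thm}

We work with bounded constructible complexes over an arbitrary field $\FF$; see~\cite{BBD,KS}. For a complex $M$ on a smooth connected variety $Z$, set
\[
   \calH^j(M)\ :=\ {}^p\!H^j(M[\dim Z])\,.
\]
Write $M\in D^{\geq c}$ if $\calH^j(M)=0$ for $j<c$. With this normalization, pullback along a smooth map is exact, so derived pushforward along a smooth map preserves $D^{\geq c}$. Derived pushforward along a locally closed embedding of codimension $e$ sends $D^{\geq c}$ to $D^{\geq c-e}$.

Let $Y:=G/U$, with base point $o$. It is homotopy equivalent to $G$, so $\pi_1(Y)=\pi_2(Y)=0$. The constant perverse sheaves on $Y$ are therefore closed under subquotients and extensions. Call a complex $M$ on $Y$ \emph{constant below $c$} if $\calH^j(M)$ is constant for all $j<c$.

Let $O_w\subset Y\times Y$ be the $G$-orbit of $(o,\dot wo)$. Its projections $p_1,p_2$ to $Y$ are bundles with fiber $\CC^{\ell(w)}$. The \emph{intertwining functor} is $\calI_w:=Rp_{1*}\,p_2^*$.

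\begin{lemma}\label{L:key}
If $M$ is constant below $c$, then $\calI_wM$ is constant below $c+\mu(w)$.
\end{lemma}

The proof is deferred to Section~\ref{S:key}.

\begin{proof}[Proof of Theorem~\ref{T:chains}]
We may assume that $c\geq1$. We first realize $\phi$ as the map from a fiber to a homotopy fiber. Let $\widehat E$ be the space of chains $(y_0,\dotsc,y_N)$ in $Y$ with $(y_{j-1},y_j)\in O_{w_j}$. The projections $\rho_0,\rho_N\colon\widehat E\to Y$ to the two ends are fiber bundles with contractible fibers. Let $S\subset Y$ be the inverse image of $\Xo_v$, set $E:=\rho_N^{-1}(S)$, and let $\rho\colon E\to Y$ be the restriction of $\rho_0$.

Projection to $G/B$ identifies $\rho_0^{-1}(o)$ with $\Af(\bw)$ and $\rho^{-1}(o)$ with $X$. Let $F$ be the homotopy fiber of $\rho$ over $o$. Then $\rho_0$ and $\rho_N$ induce homotopy equivalences
\[
  F\ \longleftarrow\ \Af(\bw)\times^h_{\widehat E}E\ \longrightarrow\ \Af(\bw)\times^h_YS\ \simeq\ \Af(\bw)\times^h_{G/B}\Xo_v\,,
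\]
which are compatible with the inclusions of $X$ as constant paths. So it suffices to show that $X\to F$ is $c$-connected. Note that $F\simeq\Omega(G/B)\simeq\TT\times\Omega G$ has the homotopy type of a CW complex with finite skeleta. Also $\pi_1(F)\cong\pi_1(E)\cong\pi_1(S)$, as $Y$ is $2$-connected.

Let $\calL$ be a rank one local system over $\FF$ on $S$, and use the same letter for its pullbacks. Every rank one local system on $F$ arises in this way. We claim that
\begin{equation}\label{E:claim}
   H^j(F,X;\calL)\ =\ 0\qquad\mbox{for }j\leq c\,.
\end{equation}
The inclusion $\iota\colon S\to Y$ has codimension $\ell(v)$, so $R\iota_*\calL\in D^{\geq-\ell(v)}$. Smooth base change gives
\[
   K\ :=\ R\rho_*\calL\ =\ \calI_{w_1}\dotsb\calI_{w_N}R\iota_*\calL\,.
\]
By Lemma~\ref{L:key}, the complex $K$ is constant below $c$. Since $\rho$ is $B^-$-equivariant, it is a trivial bundle over the open orbit $B^-o$. There $K$ has locally constant cohomology sheaves, with stalks $H^j(X,\calL)$.

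Let $\rho'\colon E'\to Y$ be the mapping path fibration of $\rho$. The sheaves $R^j\rho'_*\calL$ are constant, with finite-dimensional stalks $H^j(F,\calL)$. The homotopy equivalence $E\subset E'$ gives a morphism $R\rho'_*\calL\to K$ that is an isomorphism on global cohomology. Let $K'$ be the ordinary truncation of $R\rho'_*\calL$ in degrees at most $c+1$, and let $C$ be the cone of $K'\to K$. Then $C$ is constant below $c$, and $H^j(Y,C)=0$ for $j\leq c$.

Suppose that the least $j$ with $\calH^j(C)\neq0$ satisfies $j<c$. Then $\calH^j(C)$ is constant, and
\[
  H^j(Y,C)\ =\ \Hom\bigl(\FF_Y[\dim Y],\calH^j(C)\bigr)\ \neq\ 0\,,
\]
a contradiction. Thus $C\in D^{\geq c}$. As $C$ has locally constant cohomology near $o$, its stalk at $o$ vanishes in degrees below $c$. So $H^j(F,\calL)\to H^j(X,\calL)$ is bijective for $j<c$ and injective for $j=c$. This proves~\eqref{E:claim}.

Taking $\calL$ trivial and letting $\FF$ vary gives $H_j(F,X;\ZZ)=0$ for $j\leq c$. Both fundamental groups are abelian, so this settles the case $c=1$. For $c\geq2$ it shows that $X$ and $F$ have the same fundamental group $\pi$.

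The homology groups of the pair $(\widetilde F,\widetilde X)$ of universal covers are finitely generated modules over the commutative Noetherian ring $\ZZ[\pi]$. Suppose that the first nonzero one, $H$, has degree $j\leq c$. It has a simple quotient, which is a field $\FF$ on which $\pi$ acts by a character. The corresponding local system satisfies $H^j(F,X;\calL)=\Hom_{\ZZ[\pi]}(H,\FF)\neq0$, contrary to~\eqref{E:claim}. The relative Hurewicz theorem now completes the proof.
\end{proof}

\section{Homotopy groups of $\Xo_{w_P}^{w_0}$ in type $A$}\label{S:typeA}

We represent points of the complete flag manifold $\Fl(n)$ by invertible matrices, and we take $\dot w$ to be a permutation matrix. A matrix represents a point of $\Xo_\id$ exactly when its leading principal minors are nonzero.

For a composition ${\bf a}=(a_1,\dotsc,a_{r+1})$, let $P$ have Levi blocks of these sizes and set $w_{\bf a}:=w_0w_P$. Then $\calM({\bf a}):=U_{w_{\bf a}}\dot w_{\bf a}$ consists of the block matrices
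\[
  \begin{pmatrix}
   *&\dotsb&*&I_{a_{r+1}}\\
   \vdots&\iddots&\iddots&0\\
   *&I_{a_2}&\iddots&\vdots\\
   I_{a_1}&0&\dotsb&0
  \end{pmatrix}.
\]
As $SL(a,\CC)$ has dual Coxeter number $a$, we have
\begin{equation}\label{E:mu}
   \mu(w_{\bf a})\ \geq\ (a_1+\dotsb+a_{r+1})-\max_ja_j\,.
\end{equation}

Let $X$ and $k$ be as in Theorem~\ref{T:typeA}. The diagram automorphism exchanges $n_j$ with $n-n_j$, so we may assume that $k\in\ndot$. Let $n-p$ be the element of $\ndot\cup\{n\}$ that follows $k$, and set $a:=n-k-p\geq1$. The definition of $k$ gives $0\leq p\leq k$, and $p=k$ holds exactly in case (a). The cell $\Xo^{w_0w_P}$ is the space $\Af$ of matrices
\begin{equation}\label{E:g}
  g\ =\ \begin{pmatrix}A&H&Z_2\\L&I_a&0\\Z_1&0&0\end{pmatrix},
\end{equation}
with row blocks of sizes $p,a,k$ and column blocks of sizes $k,a,p$. The matrices $A,H,L$ are arbitrary. Also $Z_1\in\calM({\bf a}')$ and $Z_2\in\calM({\bf a}'')$, where $({\bf a}',a,{\bf a}'')$ is the composition of $P$.

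If $k=1$ and $p=0$, then the leading principal minors are the entries of the first column, up to sign. So $X$ is a torus. In all other cases we split off a torus by taking a Schur complement.

\begin{prop}\label{P:reduce}
Assume that $(k,p)\neq(1,0)$. Set $n':=k$ if $p<k$, and $n':=n-k$ if $p=k$. There is a sequence $\bw$ in $S_{n'}$ with the following properties.
\begin{enumerate}
\item $X\cong(\CC^\times)^{n-n'}\times X_\id(\bw)$.
\item For $i\geq2$, the map $\phi_i$ of $X$ is the composition
\[
  \pi_i(X)\cong\pi_i(X_\id(\bw))\ \xrightarrow{\ \phi_i\ }\ \pi_{i+1}(\Fl(n'))\ \longrightarrow\ \pi_{i+1}(\Fl(n))\,.
\]
\item If $p=k$, then $\mu(\bw)\geq2k$. If $p<k$, then $\mu(\bw)\geq n-2$, and $\mu(\bw)\geq n-1$ when $r>1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Af'\subset\Af$ be the set where the first $n-n'$ leading principal minors are nonzero. For $g\in\Af'$, let $S(g)\in GL(n',\CC)$ be the Schur complement of the leading block of size $n-n'$. Then $g\in X$ if and only if the leading principal minors of $S(g)$ are nonzero.

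We will parametrize $\Af'$ so that $S(g)$ is a product of independent factors $g_j\in U_{w_j}\dot w_j$, interspersed with diagonal matrices that depend on $n-n'$ further coordinates in $\CC^\times$. Moving the diagonal matrices to the right only rescales the coordinates of the $g_j$. This gives an isomorphism $\Af'\cong(\CC^\times)^{n-n'}\times\Af(\bw)$ under which the flag of $S(g)$ is the endpoint of the chain. Statement (1) follows.

For (2), Gaussian elimination gives $gB=u(g)\diag(I,S(g))B$ for a morphism $u\colon\Af'\to U^-$. The group $U^-$ is contractible and preserves $\Xo_\id$. So the map of pairs $(\Af',X)\to(\Fl(n),\Xo_\id)$ is homotopic to $g\mapsto\diag(I,S(g))B$. Restricting to $\{1\}\times\Af(\bw)$ and using~\eqref{E:phi} gives (2).

It remains to find the parametrization and to prove (3). Let $\omega$ be the longest element of $S_k$. A $k\times k$ matrix $M$ has nonzero leading principal minors exactly when $M^{-1}=uu^-t$, with $u$ upper unitriangular, $u^-$ lower unitriangular, and $t$ diagonal. These factors are unique, and
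\begin{equation}\label{E:twist}
   M^{-1}\ =\ (u\dot\omega)(\dot\omega u^-)\,t\qquad\mbox{with}\quad u\dot\omega,\ \dot\omega u^-\in\calM(1^k)\,.
\end{equation}

\emph{Suppose that $p=k$.} The Schur complement of $A$ in~\eqref{E:g} is
\[
 S(g)\ =\ \begin{pmatrix}LZ_1^{-1}&I_a\\I_k&0\end{pmatrix}
 \begin{pmatrix}-Z_1A^{-1}Z_2&0\\0&I_a\end{pmatrix}
 \begin{pmatrix}Z_2^{-1}H&I_k\\I_a&0\end{pmatrix}.
\]
Use $LZ_1^{-1}$ and $Z_2^{-1}H$ as coordinates in place of $L$ and $H$, and apply~\eqref{E:twist} to $A$. This gives the desired form, for the sequence
\[
  (w_{(k,a)},\,w_{{\bf a}'},\,\omega,\,\omega,\,w_{{\bf a}''},\,w_{(a,k)})\,.
\]
For $x\in S_k$, both $(x,\omega)$ and $(\omega,\omega x\omega)$ arise from $(x,x^{-1}\omega,\omega x\omega)$ by merging two terms whose lengths add. So we may move one $\omega$ to the left and the other to the right, and then merge them with the outer terms. The new sequence $\bw$ begins with $w_{(1^k,a)}$ and ends with $w_{(a,1^k)}$. By~\eqref{E:mu}, each of these contributes at least $k$ to $\mu(\bw)$.

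\emph{Suppose that $p<k$}, so that $k\geq2$. Set $d:=k-p$ and $m:=a-d=n-2k\geq0$. Let $h_1,\dotsc,h_a$ be the columns of $H$ and $l_1,\dotsc,l_a$ the rows of $L$. For $0\leq j\leq m$, set $A_j:=A-\sum_{i\leq j}h_il_i$, and let $M_j$ be the $k\times k$ matrix obtained by stacking
\[
   A_j\,,\ l_{j+1}\,,\ \dotsc\,,\ l_{j+d}\,.
\]
Pivoting on the first $j$ diagonal entries of $I_a$ shows that the leading principal minor of $g$ of size $k+j$ is $\pm\det M_j$. Thus $g\in\Af'$ exactly when $M_0$ has nonzero leading principal minors and $M_1,\dotsc,M_m$ are invertible.

After $m$ such pivots there remains the matrix $\left(\begin{smallmatrix}M_m&Z_3\\Z_1&0\end{smallmatrix}\right)$, where
\[
  Z_3\ :=\ \begin{pmatrix}h_{m+1}\ \dotsb\ h_a&Z_2\\I_d&0\end{pmatrix}\ \in\ \calM(d,{\bf a}'')\,.
\]
Hence $S(g)=-Z_1M_m^{-1}Z_3$.

For $1\leq j\leq m$, let $N_j$ be obtained by stacking $l_j,A_j,l_{j+1},\dotsc,l_{j+d-1}$. Then $M_{j-1}=C_jN_j$ and $N_j=C_j'M_j$, where
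\[
  C_j\ :=\ \begin{pmatrix}h_j&I_p&0\\1&0&0\\0&0&I_{d-1}\end{pmatrix},\qquad
  C_j'\ :=\ \begin{pmatrix}z_j&t_j\\I_{k-1}&0\end{pmatrix},
\]
and $(z_j,t_j):=l_jM_j^{-1}$. Given an invertible $M_{j-1}$ and the column $h_j$, the rows $l_{j+d}$ that make $M_j$ invertible correspond bijectively to the pairs $(z_j,t_j)\in\CC^{k-1}\times\CC^\times$. Indeed, $l_{j+d}$ is the last row of $(C_j')^{-1}N_j$. So $Z_1$, $M_0$, the $C_j$ and $C_j'$, and $Z_3$ are independent coordinates on $\Af'$, and
\[
   S(g)\ =\ -Z_1\,M_0^{-1}\,C_1C_1'\dotsb C_mC_m'\,Z_3\,.
\]
Here $C_j$ runs over $U_x\dot x$ for $x=w_{(1,p)}\in S_{p+1}\subset S_k$, with $x=\id$ if $p=0$. The matrix $C_j'$ runs over $\calM(k{-}1,1)\cdot\diag(1,\dotsc,1,t_j)$. Applying~\eqref{E:twist} to $M_0$ gives the desired form, with $k+m=n-n'$ torus coordinates.

By~\eqref{E:mu}, each of the two factors from $M_0^{-1}$ contributes at least $k-1$ to $\mu(\bw)$, and each $C_j'$ contributes at least $1$. The total is $2k-2+m=n-2$. If $r>1$, then ${\bf a}'$ or $(d,{\bf a}'')$ has at least two parts, and so $Z_1$ or $Z_3$ contributes at least $1$ more.
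\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:typeA}]
The map $\phi_1$ is surjective by Theorem~\ref{T:general}. It is then bijective, as its source and target are both $\ZZ^{n-1}$. If $(k,p)=(1,0)$, then $c=1$ and $X$ is a torus, while $\pi_3(\Fl(n))=\ZZ$. This settles that case.

Otherwise, take $\bw$ from Proposition~\ref{P:reduce}. As a direct factor of $X$, the variety $X_\id(\bw)$ is connected with abelian fundamental group. By Theorem~\ref{T:chains}, its map $\phi$ is $\mu(\bw)$-connected. Since $\pi_{i+1}(\Fl(n'))=\pi_{i+1}(SU(n'))$ for $i\geq2$, this proves (3).

We use the following classical facts~\cite{Bott1,Bott2}.
\begin{itemize}
\item The map $\pi_j(SU(n'))\to\pi_j(SU(n))$ is bijective for $j<2n'$ and surjective for $j=2n'$.
\item For $2\leq j<2n$, the group $\pi_j(SU(n))$ is $\ZZ$ if $j$ is odd and $0$ if $j$ is even.
\item We have $\pi_{2k}(SU(k))=\ZZ/k!$, and $\pi_{2k+1}(SU(k))$ is finite.
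\end{itemize}
In all three cases $\mu(\bw)\geq c$ and $2n'-1\geq c$. In case (c), the first inequality holds because $n>2k$ or $r>1$. By Proposition~\ref{P:reduce}(2), the map $\phi$ of $X$ is $c$-connected, and this gives the groups listed in (1).

In case (c), the group $\pi_{2k-1}(X)$ surjects onto $\pi_{2k}(SU(k))=\ZZ/k!$. Also, $\phi_{2k}$ has target $\ZZ$ and factors through a finite group. So $\phi$ is not $2k$-connected.

It remains to show that $\pi_c(X)$ is not finitely generated in cases (a) and (b). This also implies that $\phi_c$ is not injective, so that $\phi$ is not $(c{+}1)$-connected. Let $w=w_0w_P$. Set $J:=\{k+1\}$ in case (a) and $J:=\{1,k+1\}$ in case (b). By~\eqref{E:g}, $w$ preserves $J$, and exactly $c$ of its inversions involve one element of $J$ and one element of its complement.

For $\zeta\in\CC\smallsetminus\{0,1\}$, define a character of the coroot lattice $\{x\in\ZZ^n\mid\sum_jx_j=0\}$ by $\lambda(x):=\prod_{j\in J}\zeta^{x_j}$. Then $W_\lambda$ is the stabilizer of $J$, so $w\in W_\lambda$ and $\ell_\lambda(w)=c$. Lemma~\ref{L:twisted} gives $H^c(X,\calL_\lambda)\neq0$. By Corollary~\ref{C:coroot}, these local systems are pairwise distinct.

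Suppose that $\pi_c(X)$ were finitely generated. The lower homotopy groups are finitely generated as well. By Serre's theorem, the universal cover would have finite-dimensional $H^j(\widetilde X,\CC)$ for $j\leq c$. The group $\ZZ^{n-1}$ has no cohomology with coefficients in a nontrivial character. The spectral sequence
\[
  H^i\bigl(\ZZ^{n-1},H^j(\widetilde X,\CC)\otimes\lambda\bigr)\ \Longrightarrow\ H^{i+j}(X,\calL_\lambda)
\]
would then give $H^c(X,\calL_\lambda)=0$ for all but finitely many $\lambda$, a contradiction.
\end{proof}

\begin{example}
For $\Fl(3,6;7)$, the groups $\pi_1(X),\dotsc,\pi_5(X)$ are $\ZZ^6$, $\ZZ$, $0$, $\ZZ$, $\ZZ/6$. For $\Fl(3,4;7)$ they are $\ZZ^6$, $\ZZ$, $0$, $\ZZ$, $0$, and $\pi_6(X)$ is not finitely generated.\hfill$\diamond$
\end{example}

\begin{remark}\label{R:sharp}
For $\Xo_\id^{w_0}$, Theorem~\ref{T:general} says that $\phi$ is $(h^\vee{-}1)$-connected. This is exact in type $A$, where Theorem~\ref{T:typeA} gives $c=n-1$.

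In types $B_r$, $C_r$, and $F_4$, there is a character $\lambda$ of order two whose kernel meets the coroots in a subsystem of type $C_{r-1}\times C_1$, $D_r$, and $B_4$, respectively. Then $\ell_\lambda(w_0)$ is $2r-2$, $r$, and $8$, which is $h^\vee-1$ in each case. Also $w_0=-1$ lies in $W_\lambda$, provided that $r$ is even in type $C_r$. So $H^{h^\vee-1}(\Xo_\id^{w_0},\calL_\lambda)\neq0$ by Lemma~\ref{L:twisted}. A nontrivial rank one local system on $\TT\times\Omega G$ has no cohomology. Hence $\phi$ is not $h^\vee$-connected in these types.\hfill$\diamond$
\end{remark}

\section{Proof of Lemma~\ref{L:key}}\label{S:key}

We first bound the zero locus of a vector field on $G/P$. This is essentially the coampleness computed by Goldstein~\cite{Gol}, and we give a short uniform argument. For $x\in G/P$, let $\mathfrak p_x$ be the Lie algebra of its stabilizer, with nilradical $\mathfrak u_x$.

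\begin{lemma}\label{L:zeros}
For $0\neq e\in\mathfrak g$, the set $Z(e):=\{x\in G/P\mid e\in\mathfrak p_x\}$ has codimension at least $h^\vee-h^\vee_P$.
\end{lemma}

\begin{proof}
The locus in $\PP(\mathfrak g)$ where $\dim Z(e)$ is largest is closed and $G$-stable. By Borel's fixed point theorem, we may assume that $e$ is a root vector for the highest root $\theta$. Then $Z(e)$ is a union of Schubert cells. For $u\in W^P$, the cell $Bw_0uP/P$ has codimension $\ell(u)$. It lies in $Z(e)$ exactly when $u^{-1}\theta$ is negative or belongs to $R_P$.

Apply the letters of a reduced word for $u^{-1}$ to $\theta$, one at a time. All roots $\gamma$ that occur are long, so $|\langle\alpha,\gamma^\vee\rangle|\leq1$ for every simple root $\alpha\neq\pm\gamma$. Thus a step between positive roots changes the height of the coroot by at most one. The height of $\theta^\vee$ is $h^\vee-1$.

If a negative root occurs, then the first one is preceded by a simple root, and so $\ell(u)\geq h^\vee-1$. Otherwise we end at a positive long root of $R_P$, whose coroot has height at most $h_P^\vee-1$. In either case $\ell(u)\geq h^\vee-h_P^\vee$.
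\end{proof}

Let $\Phi_f$ denote the vanishing cycle functor of a holomorphic function $f$, shifted so as to be exact for the perverse $t$-structure. It commutes with proper pushforward. We use the following standard consequence of stratified Morse theory~\cite[\S8.6 and \S10.3]{KS}.

\begin{prop}\label{P:Morse}
Let $K$ be a constructible complex on a complex manifold, and suppose that ${}^p\!H^j(K)$ is not locally constant. Then there is a holomorphic function $f$ near some point $y$, with $f(y)=0$ and $df_y\neq0$, such that $\Phi_fK$ is supported at $y$ and $H^j((\Phi_fK)_y)\neq0$.
\end{prop}

Indeed, one takes $(y,df_y)$ to be a general point of a component of the singular support of ${}^p\!H^j(K)$ other than the zero section, with the graph of $df$ transverse to that component.

\begin{proof}[Proof of Lemma~\ref{L:key}]
The functor $\calI_w$ preserves $D^{\geq c}$. It also preserves constant sheaves, as the fibers of $p_1$ are contractible. Perverse truncation gives a triangle $M'\to M\to M''$ in which $M'$ has constant cohomology and $M''\in D^{\geq c}$. This proves the lemma when $\mu(w)=0$.

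In general we may replace $M$ by $M''[c]$, and so assume that $M\in D^{\geq0}$. Let $P$ be a proper parabolic subgroup with $w\in W^P$, and set $\delta:=\dim G/P-(h^\vee-h_P^\vee)$. We must show that $K:=\calI_wM$ is constant below $\ell(w)-\delta$.

We compactify $p_1$ using $G/P$. Since $w\in W^P$, we have $U\cap\dot wP\dot w^{-1}=U\cap\dot wU\dot w^{-1}$. So projecting the second factor to $G/P$ embeds $O_w$ as a $G$-orbit,
\[
   \iota\colon O_w\ \hookrightarrow\ Y\times G/P\,.
\]
Let $q\colon Y\times G/P\to Y$ be the projection and set $\mathcal N:=R\iota_*\,p_2^*M$. Then $K=Rq_*\mathcal N$. The complex $\mathcal N$ lies in perverse degrees at least $\dim O_w=\dim Y+\ell(w)$.

Suppose that $\calH^j(K)={}^p\!H^{j+\dim Y}(K)$ is not constant. Choose $f$ and $y$ for it as in Proposition~\ref{P:Morse}. Since $G$ acts transitively on $Y$, the linear form $\xi\mapsto df_y(\xi\cdot y)$ on $\mathfrak g$ is nonzero. Let $e\neq0$ be the element of $\mathfrak g$ that represents it under the Killing form. We claim that
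\begin{equation}\label{E:support}
  \mbox{$\Phi_{f\circ q}\,\mathcal N$ vanishes near $(y,x)$ whenever $x\notin Z(e)$.}
\end{equation}

As $\mathfrak u_x^\perp=\mathfrak p_x$, for such an $x$ there is $\xi\in\mathfrak u_x$ with $df_y(\xi\cdot y)\neq0$. Extend $\xi$ to a holomorphic family $\xi(x')\in\mathfrak u_{x'}$ on a neighborhood $V$ of $x$. Consider the flow
\[
   (y',x')\ \longmapsto\ \bigl(\exp(t\,\xi(x'))\,y',\,x'\bigr)
\]
on $Y\times V$. Since $\exp(t\,\xi(x'))$ fixes $x'$, the flow preserves the orbit $\iota(O_w)$. It also leaves $p_2$ invariant. Indeed, $p_2$ is $G$-equivariant, and the unipotent radical of the stabilizer of $x'$ acts trivially on the fiber of $G/U\to G/P$ over $x'$.

The derivative of $f\circ q$ along the flow is nonzero at $(y,x)$. So a neighborhood of $(y,x)$ is the product of a disc with coordinate $f\circ q$ and a transversal, the discs being flow lines. Both $\iota(O_w)$ and $p_2^*M$ are pulled back from the transversal, and hence so is $\mathcal N$. Its vanishing cycles are therefore zero, which proves~\eqref{E:support}.

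Let $\kappa$ be the inclusion of $\{y\}\times G/P$ into the zero set of $f\circ q$, and set $\mathcal A:=\kappa^!\,\Phi_{f\circ q}\,\mathcal N$. As $\Phi_fK$ is supported at $y$, its stalk and costalk there agree. Since $q$ is proper, base change gives
\[
   (\Phi_fK)_y\ =\ R\Gamma(G/P,\mathcal A)\,.
\]
The functor $\kappa^!$ is left exact for the perverse $t$-structure, so $\mathcal A$ lies in perverse degrees at least $\dim Y+\ell(w)$. By~\eqref{E:support} and Lemma~\ref{L:zeros}, its support has dimension at most $\delta$. A perverse sheaf with such a support has no cohomology in degrees below $-\delta$. Thus $(\Phi_fK)_y$ vanishes in degrees below $\dim Y+\ell(w)-\delta$. It is nonzero in degree $j+\dim Y$, and so $j\geq\ell(w)-\delta$, as required.
\end{proof}

\end{document}
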